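\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Constant and trigonometric graded twisted\\ reflection matrices of $GL$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $\Z_2$-graded twisted reflection equation of $GL$-type, both constant and with spectral parameter, for every parity sequence and every $q\in\C^\times$. Solutions may be singular or non-even. For $q^2\ne1$ they form four families. Every constant solution has a Baxterization that is linear in the spectral parameter. Conversely, every trigonometric solution involving at least three basis indices is such a Baxterization, up to a scalar factor and a cyclic shift of the basis. For constant solutions this removes the restriction $q^4\ne1$ from the classification of Algethami and Mudrov. Additional solutions occur at each excluded value of $q$.
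\end{abstract}

\section{Introduction}

Integrable boundary conditions are governed by the reflection equation of Cherednik and Sklyanin \cite{Ch,Sk}, whose unknown is a matrix $K(u)$ depending on a spectral parameter. The limit $u\to0$ produces a constant equation, which is used to construct quantum homogeneous spaces and coideal subalgebras \cite{NS}. In $GL$-type the equation has a non-twisted version and a twisted one, the latter involving a transposition. The constant non-twisted equation was solved in \cite{M1}, and in the graded setting in \cite{AMS24}. Here we study the twisted version.

Two classifications are closest to ours. Algethami and Mudrov \cite{AM} found all constant solutions of the graded twisted equation under the assumption $q^4\ne1$. Their triangular solutions have since been related to electrical quantum groups \cite{AMSel}. Regelskis and Vlaar \cite{RV} treated the trigonometric equation in the non-graded case, for $q$ not a root of unity and for invertible matrices that are rational in $u$. Their list consists of the dense matrix of Gandenberger \cite{Gan} and three monomial families. For the rational R-matrix, the even invertible graded solutions were determined in \cite{Arn}. We know of no classification for the graded trigonometric twisted equation.

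We classify the solutions of both the constant and the trigonometric equation with none of these restrictions. The parity sequence and $q\in\C^\times$ are arbitrary, and the entries of $K(u)$ may lie in any field containing $\C(u)$. For $q^2\ne1$ the answers are Theorem~\ref{thm:main} (trigonometric) and Theorem~\ref{thm:const} (constant). The case $q^2=1$ is Theorem~\ref{thm:one}. The classification of \cite{AM} is recovered as the list of leading terms at $u=0$ for $q^4\ne1$. At $q^2=-1$ the list is longer: for instance, an odd entry can then lie above the diagonal.

The spectral parameter brings other new features. For $q^2\ne1$, each singular trigonometric solution is an invertible one extended by zero, which is false for the constant equation. Also, the symmetric grading $(1^m,0^N,1^m)$ always has an invertible even trigonometric solution, although for some $m$ and $N$ it has no invertible constant solution.

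The proof treats the two equations together. An identity in the Hecke algebra turns each constant solution $K$ into a trigonometric solution $K+u\overline K$ (Theorem~\ref{thm:bax}). It is therefore enough to prove completeness for the trigonometric equation, which has a cyclic symmetry, and to verify the listed matrices in the constant equation, which has few terms. For non-graded orthogonal and symplectic twisted $q$-Yangians, a formula of this shape is the evaluation homomorphism of Molev, Ragoucy and Sorba \cite{MRS}. Baxterizations of the non-twisted equation are given in \cite{KM,IO}. We take from \cite{AM} the reduction to at most four indices, the language of graphs and the form of the constant families. We take from \cite{RV} the cyclic symmetry, and the idea of obtaining trigonometric solutions from constant ones. Neither classification is used in the proofs.

\section{Notation and the graded twisted reflection equation}

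The conventions are those of \cite{AM}. The space $V=\C^d$ has a basis $\bv_i$, $i\in I=\{1,\dots,d\}$, with parities $p_i\in\{0,1\}$. Put $s_i=(-1)^{p_i}$. The matrix unit $e_{ij}$ has degree $p_i+p_j$, and
$$
(x\ot y)(\bv_i\ot\bv_j)=(-1)^{|y|p_i}x\bv_i\ot y\bv_j,\qquad
e_{ij}^t=(-1)^{(p_i+p_j)p_j}e_{ji}.
$$
Let $P$ be the graded flip, $X_{21}=PXP$, $K_1=K\ot1$ and $K_2=1\ot K$. We write $[a<b]$ for $1$ if $a<b$ and for $0$ otherwise.

For $q\in\C^\times$ put $\omega=q-q^{-1}$. The constant R-matrix \cite{Zhang} and its trigonometric version are
$$
R=\sum_{i,j}q^{s_i\delta_{ij}}e_{ii}\ot e_{jj}+\omega\sum_{j<i}s_j\,e_{ij}\ot e_{ji},
\qquad R(z)=(1-z)R+z\omega P .
$$
A \emph{constant solution} is a complex matrix $K=(k_{ij})$ satisfying
\begin{equation}\label{eq:CRE}
R_{21}K_1R_{21}^{t_1}K_2=K_2R_{12}^{t_2}K_1R_{21}.
\end{equation}
A \emph{trigonometric solution} is a matrix $K(u)=(k_{ij})$ satisfying
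\begin{equation}\label{eq:TRE}
R_{21}(z)K_1(u)R_{21}^{t_1}(w)K_2(v)=K_2(v)R_{12}^{t_2}(w)K_1(u)R_{21}(z),
\end{equation}
where throughout $z=v/u$ and $w=uv$. For the trivial grading this is the twisted equation of \cite{RV} with $u$ and $v$ inverted.

The entries of $K(u)$ lie in a field $\F\supseteq\C(u)$, for example meromorphic functions on a domain or formal Laurent series. Equation \eqref{eq:TRE} is read in $\F\ot_\C\F$, which is an integral domain because $\C$ is algebraically closed. We identify $f$ with $f\ot1$ and denote the exchange of the two factors by a prime. Thus $u'=v$, and $f'$ stands for $f(v)$. We write $f\sim g$ if $f,g\in\F$ are linearly dependent over $\C$. This is equivalent to $fg'=f'g$.

Put $q_a=s_aq^{s_a}\in\{q,-q^{-1}\}$, so that $q_a-q_a^{-1}=\omega$. Note that
\begin{equation}\label{eq:qa}
q_a=q_b\quad\Longleftrightarrow\quad p_a=p_b\ \text{ or }\ q^2=-1 .
\end{equation}
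Define
$$
\ve_{ab}=(-1)^{p_ap_b},\quad \theta_{ab}(z)=\omega z^{[a<b]}\quad(a\ne b),\qquad
\ve_{aa}=0,\quad\theta_{aa}(z)=q_a-q_a^{-1}z,
$$
and $\theta_{ab}=\theta_{ab}(0)$. The operator $T=PR_{21}$ satisfies the braid relation and $T^{-1}=T-\omega$. Moreover $T(z):=PR_{21}(z)=T-zT^{-1}$ acts by
\begin{equation}\label{eq:T}
T(z)(\bv_a\ot\bv_b)=\theta_{ab}(z)\,\bv_a\ot\bv_b+(1-z)\ve_{ab}\,\bv_b\ot\bv_a .
\end{equation}
Let $T_n$ be $T$ acting on the factors $n,n+1$ of $V^{\ot4}$. To a matrix $K$ we assign the tensor $\kappa=\sum k_{ab}\bv_a\ot\bv_b$. The next lemma is the boundary-state form of the equation, cf.\ \cite{GZ}. A related removal of the grading appears in \cite{AMSel}.

\begin{lemma}\label{lem:hecke}
Equation \eqref{eq:TRE} is equivalent to $T_1(z)Y=T_3(z)Y'$, where $Y=T_2(w)(\kappa\ot\kappa')$. In components,
$$
Y_{abij}=\theta_{bi}(w)k_{ab}k'_{ij}+(1-w)\ve_{bi}k_{ai}k'_{bj},
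$$
and the equation consists of the relations
$$
E_{abij}:\qquad
\theta_{ab}(z)Y_{abij}+(1-z)\ve_{ab}Y_{baij}=\theta_{ij}(z)Y'_{abij}+(1-z)\ve_{ij}Y'_{abji}.
$$
Equation \eqref{eq:CRE} is the same system with $z=w=0$ and the primes omitted, that is, $(T_1-T_3)T_2(\kappa\ot\kappa)=0$.
\end{lemma}

\begin{proof}
Put $X=K_1(u)R_{21}^{t_1}(w)K_2(v)$. The right-hand side of \eqref{eq:TRE} is $PX'PR_{21}(z)$, so the equation reads $T(z)X=X'T(z)$. The operator $R_{21}^{t_1}(w)$ multiplies $\bv_i\ot\bv_c$ by $1-w$ for $c\ne i$, and it sends $\bv_i\ot\bv_i$ to $s_i\sum_b\theta_{bi}(w)\bv_b\ot\bv_b$. Hence
$$
X(\bv_i\ot\bv_j)=(-1)^{p_ip_j}\sum_{a,b}Y_{abij}\,\bv_a\ot\bv_b .
$$
The sign is symmetric in $i,j$, and the matrix of $T(z)$ is symmetric. So $T(z)X=X'T(z)$ is the system $E_{abij}$. The same computation applies to \eqref{eq:CRE}.
\end{proof}

With a matrix we associate a graph on $I$. A vertex $a$ is \emph{marked} if $k_{aa}\ne0$. A pair of distinct vertices $\{a,b\}$ is an \emph{edge} if $k_{ab}\ne0$ or $k_{ba}\ne0$, and the edge is \emph{odd} if $p_a\ne p_b$. A vertex is \emph{active} if it is marked or lies on an edge. Components will mean connected components of the graph on the active vertices. Edges $\{a,b\}$ and $\{i,j\}$ \emph{cross} if, after relabelling, $a<i<b<j$.

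For four distinct indices,
\begin{equation}\label{eq:sign}
\ve_{ab}\ve_{ai}\ne\ve_{ij}\ve_{bj}\quad\Longleftrightarrow\quad p_a\ne p_j\ \text{ and }\ p_b\ne p_i ,
\end{equation}
because the product of the four signs is $(-1)^{(p_a+p_j)(p_b+p_i)}$.

We assume $q^2\ne1$ everywhere except in Subsection~\ref{sec:one}. Thus $\omega\ne0$ and $q_a\ne\pm1$.

\section{Locality, cyclic symmetry and Baxterization}

Each term of $E_{abij}$ contains a product of two entries whose indices are $a,b,i,j$ in some order. This gives the locality principle of \cite[Section~3]{AM} for both equations: principal blocks of solutions are solutions, and so are extensions by zero. We use it without further mention. A trigonometric solution may also be multiplied by any element of $\F$, which we call \emph{rescaling}.

For a matrix over $\F$ put
$$
m_{ab}=u^{-[a<b]}k_{ab}.
$$

\begin{lemma}\label{lem:rot}
Written in terms of the $m_{ab}$, equation \eqref{eq:TRE} is unchanged when the order $1<\dots<d$ is replaced by $2<\dots<d<1$, each index keeping its parity.
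\end{lemma}

\begin{proof}
Put $n_a=\delta_{a1}$. With the $m_{ab}$ fixed, the change of order multiplies $k_{ab}$ by $u^{n_b-n_a}$ and $\theta_{ab}(z)$ by $z^{n_b-n_a}$. It therefore multiplies $Y_{abij}$ by $u^{n_i-n_a}v^{n_j-n_b}$, and each of the four terms of $E_{abij}$ by $u^{n_i-n_b}v^{n_j-n_a}$.
\end{proof}

We call iterates of this operation \emph{rotations}. They allow us to make any chosen index the smallest.

\begin{lemma}\label{lem:limit}
If a trigonometric solution $K(u)$ is polynomial in $u$, then $K(0)$ is a constant solution.
\end{lemma}

\begin{proof}
In \eqref{eq:TRE} put $v=0$, so that $z=w=0$. Then put $u=0$.
\end{proof}

For a complex matrix $K$, let $\overline K$ be the matrix that corresponds to $T^{-1}\kappa$:
\begin{equation}\label{eq:bar}
\overline k_{aa}=q_a^{-1}k_{aa},\qquad
\overline k_{ab}=\ve_{ab}k_{ba}-\omega[a<b]\,k_{ab}\quad(a\ne b).
\end{equation}

\begin{theorem}\label{thm:bax}
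If $K$ is a constant solution and $\la=\pm1$, then $K+\la u\overline K$ is a trigonometric solution.
\end{theorem}

\begin{proof}
Changing the signs of $u$ and $v$ preserves $z$ and $w$, so we take $\la=1$. Let $\mathcal H$ be the Hecke algebra of the symmetric group $S_4$, with generators $a,b,c$ acting as $T_1,T_2,T_3$. In this proof a bar denotes the inverse. Let $\varphi$ be the automorphism of $\mathcal H$ that exchanges $a$ and $c$ and fixes $b$. The left ideal $J=\mathcal H(a-c)$ is $\varphi$-stable, contains $\bar a-\bar c$, and annihilates $\zeta=T_2(\kappa\ot\kappa)$.

After multiplication by $u$, the equation of Lemma~\ref{lem:hecke} for $(1+uT^{-1})\kappa$ becomes $W\zeta=\varphi(W)\zeta$, where
$$
W=(ua-v\bar a)(b-uv\bar b)(1+u\bar a)(1+v\bar c)\,\bar b .
$$
Extend scalars to $\C[u,v]$, and call $h$ \emph{balanced} if $h-\varphi(h)\in J$. Balanced elements form a submodule. It contains $J$, and it contains $f$, $fa^{\pm1}$ and $fc^{\pm1}$ for each $\varphi$-fixed $f$. It suffices to show that $W$ is balanced.

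Put $\ell=ua-v\bar a$, $n=u\bar a+v\bar c$, $H=\bar b\bar a\bar c\bar b$ and $G=b\bar a\bar c\bar b-\bar b^2$. Then
$$
W=\ell\,\bigl(bn\bar b-uv\,\bar bn\bar b\bigr)+\ell\,\bigl(1+uvG-u^2v^2H\bigr).
$$
The braid relations give $b\bar a\bar b=\bar a\bar ba$ and $\bar b\bar a\bar b=\bar a\bar b\bar a$, and likewise with $c$ in place of $a$. Hence $bn\bar b\equiv n\bar ba$ and $\bar bn\bar b\equiv n\bar b\bar a$ modulo $J$. The element
$$
\ell n=u^2+uv\bigl(\bar a\bar c+\omega(\bar a+\bar c)-1\bigr)-v^2\bar a\bar c
$$
is $\varphi$-fixed, so the first summand of $W$ is balanced.

For the second summand, note that $\ell=(u-v)a+\omega v$ and that $G$ and $H$ are $\varphi$-fixed. It remains to consider $aH$ and $aG$. We have
$$
aH=\bar b\bar ab\bar c\bar b=Hc,\qquad
ab\bar a\bar c\bar b=\bar ba\bar c\bar bc=Hc+\omega\bar c\bar b,\qquad
a\bar b^2=a-\omega a\bar b .
$$
Thus $aG=Hc-a+\omega(a+c-\omega)\bar b$, and both elements are balanced.
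\end{proof}

\section{Reflection equation in dimension two}

In Sections~\ref{sec:two}--\ref{sec:four}\label{sec:two} a solution means a trigonometric solution. For $a\ne b$ put
$$
f^\pm_{ab}=m_{ab}\pm\ve_{ab}m_{ba},\qquad g^\pm_{ab}=(q_a\pm u)f^\pm_{ab}.
$$
Note that $f^\pm_{ba}=\pm\ve_{ab}f^\pm_{ab}$.

\begin{lemma}\label{lem:two}
A matrix on two indices is a solution if and only if the following hold for both orderings $(a,b)$ of the indices:
\begin{gather}
k_{aa}\sim g^+_{ab},\qquad k_{aa}\sim g^-_{ab},\qquad g^+_{ab}\sim g^-_{ab},\label{eq:2a}\\
\omega(k_{aa}k'_{bb}-k'_{aa}k_{bb})+(q_a-q_b)(u-v)m_{ba}m'_{ab}=0,\label{eq:2b}\\
\omega\bigl(\theta_{aa}(z)k_{aa}k'_{bb}-\theta_{bb}(z)k'_{aa}k_{bb}\bigr)
+(q_a-q_b)(1-z)(1-w)\ve_{ab}m_{ab}m'_{ab}=0.\label{eq:2c}
\end{gather}
\end{lemma}

\begin{proof}
Put $Z=T_1(z)Y-T_3(z)Y'$. The product $T(z)T(z^{-1})$ is a scalar $c$, so $T_1(z)T_3(z)Z'=-cZ$. The components $aaab$ and $baaa$ of this identity show that $E_{aaab}$ implies $E_{aaba}$ and that $E_{baaa}$ implies $E_{abaa}$. The relation $E_{aaaa}$ is trivial. There remain $E_{aaab}$, $E_{baaa}$, $E_{baab}$, $E_{abab}$ and $E_{aabb}$, for both orderings. By rotation we may compute them for $a<b$.

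Write $\mu=m_{ab}$, $\nu=\ve_{ab}m_{ba}$ and $\phi=\theta_{aa}$. Since $\phi(z)\phi(w)-(1-z)(1-w)=\omega\phi(v^2)$, the first three relations are, up to nonzero factors,
\begin{gather*}
\phi(v^2)k_{aa}\mu'=k'_{aa}\bigl(\phi(w)\mu+(u-v)\nu\bigr),\qquad
\phi(v^2)k_{aa}\nu'=k'_{aa}\bigl(\phi(w)\nu+(u-v)\mu\bigr),\\
\phi(w)(\nu\mu'-\nu'\mu)+(u-v)(\mu\mu'-\nu\nu')=0 .
\end{gather*}
We have $q_a\phi(v^2)=(q_a+v)(q_a-v)$ and $q_a\bigl(\phi(w)\pm(u-v)\bigr)=(q_a\pm u)(q_a\mp v)$. So the sum and the difference of the first two relations say $k_{aa}(g_{ab}^\pm)'=k'_{aa}g_{ab}^\pm$, and the third says $g_{ab}^+(g_{ab}^-)'=(g_{ab}^+)'g_{ab}^-$. This is \eqref{eq:2a}.

Finally $\theta_{aa}(z)-\theta_{bb}(z)=(q_a-q_b)(1-z)$. Hence $E_{abab}$ divided by $z(1-w)\ve_{ab}$ is \eqref{eq:2b}, and $E_{aabb}$ divided by $w$ is \eqref{eq:2c}.
\end{proof}

An edge $\{a,b\}$ is \emph{pure of sign} $\la=\pm1$ if $m_{ab}=\la\ve_{ab}m_{ba}$. The ordered pair $(a,b)$ is a \emph{skew pair of type} $\xi\in\C^\times$ if $\ve_{ab}m_{ba}=\xi u\,m_{ab}\ne0$. Both notions are invariant under rotations. A skew pair is not pure, and $(a,b)$ and $(b,a)$ cannot both be skew pairs.

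For $a<b$ with $q_a=q_b$ and for $A,D,\alpha,\beta\in\C$, define
\begin{equation}\label{eq:B}
B_{ab}(u)=(q_a^2-u^2)(Ae_{aa}+De_{bb})+u(q_a\beta-\alpha u)e_{ab}+\ve_{ab}(q_a\alpha-\beta u)e_{ba}.
\end{equation}

\begin{proposition}\label{prop:two}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q_a=q_b$, the solutions on $\{a,b\}$ are exactly the rescalings of the matrices \eqref{eq:B}.
\item Let $q_a\ne q_b$ and consider a solution on $\{a,b\}$. If $\{a,b\}$ is an edge, it is pure and both endpoints are marked. Otherwise at most one of $a,b$ is marked.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Both \eqref{eq:2b} and \eqref{eq:2c} say $k_{aa}\sim k_{bb}$. The full system thus says that $k_{aa}$, $k_{bb}$, $g^+_{ab}$, $g^-_{ab}$ span a space of dimension at most one. Rescale them into $\C(q_a^2-u^2)$. Then $f^\pm_{ab}\in\C(q_a\mp u)$, which is equivalent to
\begin{equation}\label{eq:lin}
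m_{ab}=q_a\beta-\alpha u,\qquad \ve_{ab}m_{ba}=q_a\alpha-\beta u\qquad\text{for some }\alpha,\beta\in\C .
\end{equation}

(ii) Suppose $f^+_{ab}f^-_{ab}\ne0$. By \eqref{eq:2a}, the ratio $f^+_{ab}/f^-_{ab}$ is proportional both to $(q_a-u)/(q_a+u)$ and to $(q_b-u)/(q_b+u)$, which is impossible. So an edge is pure, and \eqref{eq:2b} gives $k_{aa}k_{bb}\ne0$. If there is no edge, \eqref{eq:2b} and \eqref{eq:2c} give $(q_a-q_b)(1-z)k_{aa}k'_{bb}=0$.
\end{proof}

\begin{corollary}\label{cor:edge}
Let $\{a,b\}$ be an edge of a solution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Both $m_{ab}$ and $m_{ba}$ are nonzero. If $m_{ab}\sim m_{ba}$, the edge is pure.
\item If the edge is pure of sign $\la$, then $k_{aa}\in\C\,(q_a+\la u)m_{ab}$.
\item If $(a,b)$ is a skew pair of type $\xi$, then $q_a=q_b=-\xi^{-1}$ and $k_{aa},k_{bb}\in\C\,(q_a^2-u^2)m_{ab}$.
\end{enumerate}
\end{corollary}

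\begin{proof}
If $m_{ab}\sim m_{ba}$, then $f^+_{ab}\sim f^-_{ab}$. Together with $g^+_{ab}\sim g^-_{ab}$ this forces $f^+_{ab}f^-_{ab}=0$, so the edge is pure. In particular neither entry can vanish. Part (ii) is contained in \eqref{eq:2a}. In (iii) the edge is not pure, so $q_a=q_b$, and we may assume \eqref{eq:lin} with $k_{aa},k_{bb}\in\C(q_a^2-u^2)$. The identity $q_a\alpha-\beta u=\xi u(q_a\beta-\alpha u)$ gives $\alpha=0$ and $\xi q_a=-1$.
\end{proof}

\section{Reflection equation in dimension three}

Let $a<b<c$ and $\tau=\ve_{ab}\ve_{ac}\ve_{bc}$. Multiply $E_{aabc}$ by $u/w$ and divide it by $1-\tau q_a^{-1}$. Since
$$
\omega=(1-\tau q_a^{-1})(q_a+\tau),\qquad
q_au-q_a^{-1}v-\tau(u-v)=(1-\tau q_a^{-1})(q_au+\tau v),
$$
the result is
\begin{multline}\label{eq:3}
(q_a+\tau)\Bigl((q_au-q_a^{-1}v)k_{aa}k'_{bc}-k'_{aa}\bigl(\omega vk_{bc}+(u-v)\ve_{bc}k_{cb}\bigr)\Bigr)\\
=(1-w)\ve_{ab}\Bigl((q_a+\tau)v\,m'_{ab}m_{ac}-(q_au+\tau v)m_{ab}m'_{ac}\Bigr).
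\end{multline}

\begin{lemma}\label{lem:clique}
If $\{a,b\}$ and $\{a,c\}$ are distinct edges of a solution, then $a$ is marked and $\{b,c\}$ is an edge. Hence a component with at least three vertices is a complete graph with all vertices marked.
\end{lemma}

\begin{proof}
We may assume $a<b<c$. If the claim fails, the left-hand side of \eqref{eq:3} vanishes, so
$$
(q_au+\tau v)m_{ab}m'_{ac}=(q_a+\tau)v\,m'_{ab}m_{ac}.
$$
Multiply this relation by its primed version and cancel the nonzero entries. We get $(q_au+\tau v)(q_av+\tau u)=(q_a+\tau)^2uv$, that is, $q_a\tau(u-v)^2=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:triangle}
The three edges of a triangle in the graph of a solution are pure of the same sign.
\end{proposition}

\begin{proof}
Restrict the solution to the triangle. Two of its vertices, say $a$ and $a_1$, satisfy $q_a=q_{a_1}$, and both are marked. By Proposition~\ref{prop:two}(i) we can rescale so that their diagonal entries are nonzero constant multiples of $q_a^2-u^2$. By \eqref{eq:2a}, each edge at $a$ or at $a_1$ then has the form \eqref{eq:lin}. So all off-diagonal entries are polynomials.

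Rotate so that the triangle is $a<b<c$, and let $\la=\pm1$. Put $v=\la q_a$ in the polynomial identity \eqref{eq:3}. Then $k'_{aa}=0$ and $q_au-q_a^{-1}v=-\la(1-w)$. Cancel $1-w$ and put $u=-\la q_a$, so that $k_{aa}=0$ too. We obtain
$$
(q_a+\tau)X_\la+(q_a-\tau)X_{-\la}=0,\qquad X_\la=m_{ab}(\la q_a)\,m_{ac}(-\la q_a).
$$
These two linear equations have determinant $4q_a\tau\ne0$, so $X_1=X_{-1}=0$. Each of $m_{ab}$ and $m_{ac}$ is a nonzero polynomial of degree at most one. Therefore they vanish at a common point $\la q_a$. In \eqref{eq:lin} such vanishing means $\beta=\la\alpha$, which is purity of sign $\la$. So the two edges at $a$ are pure of one sign. The same holds at $a_1$, and the two pairs of edges share $\{a,a_1\}$.
\end{proof}

\begin{proposition}\label{prop:loop}
Let $a$ be a marked vertex of a solution, and let $\{b,c\}$ be an edge in another component, with $(a,b,c)$ in cyclic order. Then $(b,c)$ is a skew pair of type $q_a$, one has $um_{bc}\sim k_{aa}$, and $b,c$ are unmarked.
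\end{proposition}

\begin{proof}
Rotate so that $a<b<c$ and rescale so that $k_{aa}=1$. The relation $E_{abac}$ reduces to $\omega z(1-w)\ve_{ab}(k'_{bc}-k_{bc})=0$. So $k_{bc}=um_{bc}$ is a nonzero constant. Now \eqref{eq:3} becomes $(u-v)(q_ak_{bc}-\ve_{bc}k_{cb})=0$, and $(b,c)$ is a skew pair of type $q_a$. By Corollary~\ref{cor:edge}(iii), $k_{bb}$ and $k_{cc}$ lie in $\C\,(q_b^2-u^2)/u$. By \eqref{eq:2b} on $\{a,b\}$ and on $\{a,c\}$, they are constants. Hence they vanish.
\end{proof}

\section{Reflection equation in dimension four}\label{sec:four}

For four distinct indices, $E_{abij}$ reads
\begin{equation}\label{eq:4}
\begin{aligned}
0={}&(1-z)(1-w)(\ve_{ab}\ve_{ai}-\ve_{ij}\ve_{bj})k_{bi}k'_{aj}\\
&+(1-w)\ve_{bi}\bigl(\theta_{ab}(z)k_{ai}k'_{bj}-\theta_{ij}(z)k'_{ai}k_{bj}\bigr)\\
&+\theta_{bi}(w)\bigl(\theta_{ab}(z)k_{ab}k'_{ij}-\theta_{ij}(z)k'_{ab}k_{ij}\bigr)\\
&+(1-z)\bigl(\ve_{ab}\theta_{ai}(w)k_{ba}k'_{ij}-\ve_{ij}\theta_{bj}(w)k'_{ab}k_{ji}\bigr).
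\end{aligned}
\end{equation}
The first line, the second line, and the last two lines correspond to the three ways of splitting the indices into pairs.

\begin{proposition}\label{prop:four}
Consider two edges in different components of a solution. At most one of them is odd, and their endpoints are unmarked. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if they cross, they are pure of the same sign and their four entries $m_{ab}$ are proportional;
\item otherwise, write them as $\{a,b\}$ and $\{i,j\}$ with $(a,b,i,j)$ in cyclic order. Then $(a,b)$ and $(i,j)$ are skew pairs of the same type, and $m_{ab}\sim m_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each labelling of the four endpoints, only one of the three splittings contributes to \eqref{eq:4}. If the edges are labelled $\{b,i\}$ and $\{a,j\}$, the first line and \eqref{eq:sign} show that they are not both odd. If they are labelled $\{a,i\}$ and $\{b,j\}$, the second line gives
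\begin{equation}\label{eq:ratio}
k_{ai}\sim u^{[a<b]-[i<j]}\,k_{bj}.
\end{equation}
Call the endpoints $1<2<3<4$.

(i) The edges are $\{1,3\}$ and $\{2,4\}$. By \eqref{eq:ratio}, $k_{13}\sim k_{24}\sim uk_{31}\sim uk_{42}$. After rescaling, $m_{13},m_{31},m_{24},m_{42}$ are constants, and both edges are pure by Corollary~\ref{cor:edge}(i). The relation $E_{1324}$ becomes $\ve_{13}m_{31}m_{24}=\ve_{24}m_{13}m_{42}$, so the signs agree. A marked endpoint of one edge would make the other edge a skew pair, by Proposition~\ref{prop:loop}. So there is none.

(ii) After a rotation the edges are $\{1,2\}$ and $\{3,4\}$. By \eqref{eq:ratio} we may rescale $k_{12},k_{21},k_{34},k_{43}$ to constants. The relation $E_{1234}$ becomes $\ve_{12}k_{21}k_{34}=\ve_{34}k_{12}k_{43}$. Thus $(1,2)$ and $(3,4)$ are skew pairs of one type. The diagonal entry at an endpoint is a constant by Proposition~\ref{prop:loop}, and it lies in $\C\,(q_1^2-u^2)/u$ by Corollary~\ref{cor:edge}(iii). So it is zero.
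\end{proof}

\section{Classification of K-matrices}

We first construct the constant families. We then show that they account for the trigonometric solutions, and return to the constant equation at the end.

\subsection{Constant lower-triangular solutions}

\begin{proposition}\label{prop:lower}
A complex lower-triangular matrix is a constant solution if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $i<j$: $\ (q_i-q_j)(k_{ji}^2+\omega k_{ii}k_{jj})=0$.
\item For $i<j<l$, with $\tau=\ve_{ij}\ve_{il}\ve_{jl}$ and $\gm_a=1+\tau q_a^{-1}$:
$$
\ve_{il}\ve_{jl}\gm_ik_{ii}k_{lj}=k_{ji}k_{li},\qquad
\gm_jk_{jj}k_{li}=k_{ji}k_{lj},\qquad
\ve_{ij}\ve_{il}\gm_lk_{ll}k_{ji}=k_{li}k_{lj}.
$$
\item Any two disjoint odd edges cross.
\item For $i<j<l<n$:
$$
\omega\ve_{ln}k_{nl}k_{ji}+(\ve_{ln}\ve_{jl}-\ve_{ij}\ve_{in})k_{nj}k_{li}=\omega\ve_{jn}k_{lj}k_{ni}.
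$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z=(T_1-T_3)T_2(\kappa\ot\kappa)$. The Hecke relation gives $T_1Z=(\omega-T_3)Z$. For $a<b$ this expresses $Z_{baij}$ through $Z_{abij}$ and $Z_{abji}$. For $i<j$ it expresses $Z_{aaji}$ through $Z_{aaij}$. So it suffices to consider $a<b$, and $a=b$ with $i\le j$. We shall use $\omega=(q_a-\tau)\gm_a$.

For $a<b$ we have $k_{ab}=0$, and
$$
Z_{abij}=\ve_{ab}\theta_{ai}k_{ba}k_{ij}+(\ve_{ab}\ve_{ai}-\ve_{ij}\ve_{bj})k_{bi}k_{aj}-\theta_{ij}\ve_{bi}k_{ai}k_{bj}.
$$
Consider first the range $j\le i\le a$. The cases $j<i<a$, $j=i<a$ and $j<i=a$ give (d), the first relation in (b) and the second relation in (b), respectively. The case $j=i=a$ gives zero. Outside this range only the middle term can survive, and it vanishes unless $j<a$ and $i<b$. This leaves $i<j<a<b$ and $j<a<i<b$, which give (c) by \eqref{eq:sign}.

Next, $Z_{aaii}=(q_a-q_i)(\theta_{ai}k_{aa}k_{ii}+\ve_{ai}k_{ai}^2)$. This vanishes for $i\ge a$. For $i<a$ it gives (a), since $\ve_{ai}=1$ when $q_a\ne q_i$. Finally, for $i<j$,
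$$
Z_{aaij}=(q_a\ve_{ai}-\ve_{ij}\ve_{aj})k_{ai}k_{aj}-\ve_{ij}\theta_{aj}k_{aa}k_{ji}.
$$
This vanishes for $j\ge a$ and gives the third relation in (b) for $j<a$.
\end{proof}

Let $a_1<\dots<a_n<b_1<\dots<b_n$ with $n\ge1$. Assume that $q_{a_k}=q_{b_k}$ for all $k$, and that $p_{a_k}\ne p_{b_k}$ for at most one $k$. The corresponding \emph{crossing matrix} is
\begin{equation}\label{eq:C}
C=\sum_{k=1}^nc_k\,e_{b_ka_k},\qquad c_k\in\C^\times .
\end{equation}
It is a constant solution. Indeed, (a)--(c) are immediate. In (d) only the middle product of entries can be nonzero, and then its coefficient vanishes by \eqref{eq:sign}.

Now let $S\subseteq I$ with $|S|\ge2$, and let $\sigma=\pm1$. Assume that $s_i=\sigma$ for all $i\in S$, with at most one exception $r$. Put $\gm=1+q^{-\sigma}$ and fix $\eta$ with $\eta^2=-\omega$. For $x_i\in\C^\times$ the \emph{clique matrix} is
\begin{equation}\label{eq:L}
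L=\sum_{\substack{i,j\in S\\ i\ge j}}\ell_{ij}x_ix_je_{ij},\qquad
\ell_{ii}=1,\qquad
\ell_{ij}=\begin{cases}\gm,&i>j,\ \ i,j\ne r,\\ \eta,&r=i>j,\\ \sigma\eta,&i>j=r.\end{cases}
\end{equation}

\begin{lemma}\label{lem:L}
Every clique matrix is a constant solution. Conversely, let $K$ be a lower-triangular constant solution with active set $S$, and let $k_{ij}\ne0$ for all $i\ge j$ in $S$. If $|S|\ge3$, or if $S=\{a,b\}$ with $q_a\ne q_b$, then $K$ is a clique matrix.
\end{lemma}

\begin{proof}
The conditions of Proposition~\ref{prop:lower} are invariant under $k_{ij}\mapsto x_ix_jk_{ij}$, so take $x_i=1$. Condition (a) holds because $\eta^2=-\omega$. All odd edges contain $r$, so (c) holds and the middle term of (d) vanishes.

For distinct $i,j\in S$, the sign $\ve_{ij}$ is $1$ if $r\in\{i,j\}$ and $\sigma$ otherwise. Hence $\tau=\sigma$ on every triple, $\gm_i=\gm$ for $i\ne r$, and $\gm\gm_r=(1+q^{-\sigma})(1-q^\sigma)=\sigma\eta^2$. The table gives the common value of the two sides of each remaining relation, with (d) divided by $\omega$.
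$$
\begin{array}{c|ccc|c}
&\multicolumn{3}{c|}{\text{(b)}}&\text{(d)}\\ \hline
r\text{ absent}&\gm^2&\gm^2&\gm^2&\sigma\gm^2\\
r=i&\eta^2&\sigma\gm\eta&\sigma\gm\eta&\gm\eta\\
r=j&\gm\eta&\sigma\eta^2&\sigma\gm\eta&\sigma\gm\eta\\
r=l&\gm\eta&\gm\eta&\eta^2&\sigma\gm\eta\\
r=n&&&&\gm\eta
\end{array}
$$

For $|S|=2$ the converse follows from (a). Let $|S|\ge3$. If $S$ contained two indices of each parity, two of the three splittings of these four indices would consist of odd edges. Only one splitting is crossing, so (c) would fail. Thus \eqref{eq:L} is defined on $S$.

Put $h_{ij}=h_{ji}=k_{ij}/\ell_{ij}$ for $i\ge j$. Dividing (b) for $K$ by (b) for $(\ell_{ij})$ gives $h_{aa}h_{bc}=h_{ab}h_{ac}$ for all distinct $a,b,c\in S$. Multiplying by $h_{bb}h_{ac}=h_{ab}h_{bc}$ gives $h_{aa}h_{bb}=h_{ab}^2$. Fix $a$, choose $x_a$ with $x_a^2=h_{aa}$, and put $x_b=h_{ab}/x_a$. Then $h_{bc}=x_bx_c$ for all $b,c\in S$.
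\end{proof}

\subsection{Solutions made of skew pairs}

Fix $\xi\in\{q,-q^{-1}\}$. Let a nonempty set $S\subseteq I$ be partitioned into single indices $r\in D$ and ordered pairs $(a,b)\in M$, subject to three conditions:
\begin{itemize}
\item $q_r=\xi$ for $r\in D$, and $q_a=q_b=-\xi^{-1}$ for $(a,b)\in M$;
\item in each pair, $b$ is the successor of $a$ in the cyclic order of $S$;
\item at most one pair has $p_a\ne p_b$.
\end{itemize}
For $c_{ab},y_r\in\C^\times$ define
\begin{equation}\label{eq:P}
P_{\xi;M,D}(u)=\sum_{(a,b)\in M}c_{ab}\bigl(u^{-[a>b]}e_{ab}+\ve_{ab}\xi u^{[a>b]}e_{ba}\bigr)+\sum_{r\in D}y_re_{rr}.
\end{equation}
The only possible pair with $a>b$ is $(\max S,\min S)$, which we call \emph{wrapping}. Without a wrapping pair, \eqref{eq:P} does not depend on $u$.

\begin{lemma}\label{lem:P}
The matrix \eqref{eq:P} is a trigonometric solution. If it has no wrapping pair, it is also a constant solution.
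\end{lemma}

\begin{proof}
Suppose there is no wrapping pair. Write $\kappa=\sum\kappa_\alpha$, with one summand for each pair and each single index, in increasing order. By \eqref{eq:T}, $T\kappa_\alpha=\xi\kappa_\alpha$. Each $\kappa_\alpha$ is a constant solution. This is trivial for a single index. For a pair, apply Lemma~\ref{lem:limit} to $u^{-1}B_{ab}(u)$, with only $\beta$ nonzero in \eqref{eq:B}.

For $\alpha<\beta$ put $\psi=\kappa_\alpha\ot\kappa_\beta$ and $\tilde\psi=\kappa_\beta\ot\kappa_\alpha$. The operator $T$ acts on $\bv_a\ot\bv_i$ as the graded flip when $a<i$, and at most one of $\kappa_\alpha,\kappa_\beta$ is odd. Hence $\tilde\psi=T_2T_1T_3T_2\psi$. Using $T_2^2=1+\omega T_2$ we get
$$
(T_1-T_3)T_2(\psi+\tilde\psi)=(T_1-T_3)(1+T_1T_3)T_2\psi+\omega(T_1-T_3)\tilde\psi .
$$
The Hecke relation gives $(T_1-T_3)(1+T_1T_3)=0$, and $T_1\tilde\psi=T_3\tilde\psi=\xi\tilde\psi$. So all cross terms vanish, and $\kappa$ is a constant solution. Its Baxterization from Theorem~\ref{thm:bax} is $(1+u\xi^{-1})\kappa$, so $\kappa$ is a trigonometric solution as well.

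A wrapping pair is removed by the rotation that makes $\max S$ the smallest index.
\end{proof}

\subsection{Trigonometric solutions}

\begin{theorem}\label{thm:main}
Let $q^2\ne1$. A nonzero matrix over $\F$ solves \eqref{eq:TRE} if and only if it is a rescaling of one of the following, where $\la=\pm1$:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item a matrix $P_{\xi;M,D}(u)$ from \eqref{eq:P};
\item $C+\la u\overline C$, with $C$ a crossing matrix \eqref{eq:C};
\item a block $B_{ab}(u)$ from \eqref{eq:B}, with $q_a=q_b$;
\item $L+\la u\overline L$, with $L$ a clique matrix \eqref{eq:L}.
\end{enumerate}
\end{theorem}

\begin{proof}
These matrices are solutions by Lemmas~\ref{lem:L} and~\ref{lem:P}, the discussion after \eqref{eq:C}, Proposition~\ref{prop:two}(i) and Theorem~\ref{thm:bax}. Let $K(u)$ be a nonzero solution with active set $S$.

Suppose first that $S$ is connected. If $|S|=1$, we are in (I). If $S=\{a,b\}$ with $q_a=q_b$, we are in (III). In all other cases $S$ is a complete graph, all its vertices are marked, and all its edges are pure of one sign $\la$. This follows from Proposition~\ref{prop:two}(ii) for $|S|=2$, and from Lemma~\ref{lem:clique} and Proposition~\ref{prop:triangle} for $|S|\ge3$.

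By Corollary~\ref{cor:edge}(ii) we can rescale so that all $m_{ab}$ with $a\ne b$ are constants and $k_{aa}\in\C(q_a+\la u)$. By \eqref{eq:bar}, $K(u)=L+\la u\overline L$, where $L=K(0)$ is lower triangular with nonzero entries in all positions $i\ge j$ of $S$. Lemmas~\ref{lem:limit} and~\ref{lem:L} give (IV).

Now suppose there are several components. By Propositions~\ref{prop:loop} and~\ref{prop:four}, all endpoints of edges are unmarked. By Lemma~\ref{lem:clique}, each component is a marked vertex or a single edge. Every edge $\{a,b\}$ has $q_a=q_b$ by Proposition~\ref{prop:two}(ii), and at most one edge is odd by Proposition~\ref{prop:four}.

Assume that some edge is pure. It is not a skew pair in either orientation, so there is no marked vertex and this edge crosses every other edge. Then all edges are pure of one sign, with proportional entries $m_{ab}$. It follows in the same way that every two edges cross. This is (II).

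Assume that no edge is pure. Then no two edges cross. By Propositions~\ref{prop:loop} and~\ref{prop:four}(ii), each edge is a skew pair $(a,b)$ in a unique orientation, and $(a,b,i)$ is in cyclic order for every other $i\in S$. So $b$ is the cyclic successor of $a$ in $S$. The same propositions, together with Proposition~\ref{prop:two} for two marked vertices, show that the types of all pairs and the values $q_r$ at all marked vertices equal a single number $\xi$. They also show that all the $um_{ab}$ and $k_{rr}$ are proportional. With Corollary~\ref{cor:edge}(iii), this is (I).
\end{proof}

\begin{corollary}
Let $q^2\ne1$. Up to rescaling and rotation, every trigonometric solution with at least three active indices equals $K\pm u\overline K$ for a constant solution $K$.
\end{corollary}

\begin{proof}
This is explicit in (II) and (IV). For (I) it was shown in the proof of Lemma~\ref{lem:P}.
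\end{proof}

\subsection{Constant solutions}

\begin{theorem}\label{thm:const}
Let $q^2\ne1$. A nonzero complex matrix solves \eqref{eq:CRE} if and only if it is one of the following:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item a matrix $P_{\xi;M,D}$ without a wrapping pair;
\item a crossing matrix;
\item a lower-triangular matrix supported on two indices $a,b$ with $q_a=q_b$;
\item a clique matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
The matrices in (III) satisfy Proposition~\ref{prop:lower}, and the others have been verified above.

Let $K\ne0$ be a constant solution. By Theorems~\ref{thm:bax} and~\ref{thm:main}, $K+u\overline K=\rho N(u)$, where $N(u)$ is a matrix listed in Theorem~\ref{thm:main}. The factor $\rho$ is a rational function. So $K$ is a multiple of the lowest nonzero coefficient of $N(u)$ in powers of $u$.

For families (II) and (IV) this coefficient is $C$ or $L$. For (I) it is $N$ itself, unless there is a wrapping pair $(a,b)$. In that case it is $c_{ab}e_{ab}$ with $a>b$, which is of type (III). For \eqref{eq:B} it is the lower-triangular matrix $B_{ab}(0)$, unless $A=D=\alpha=0$. In that case it is $\beta(q_ae_{ab}-\ve_{ab}e_{ba})$, which is of type (I). Each of the four constant families is stable under multiplication by $\C^\times$.
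\end{proof}

For $q^4\ne1$, the condition $q_a=q_b$ means $p_a=p_b$ by \eqref{eq:qa}, and Theorem~\ref{thm:const} becomes \cite[Theorem~7.13]{AM}. For $q^2=-1$, all conditions on the $q_a$ are void. Then skew pairs and diagonal entries of both parities can coexist, one pair in (I) or one edge in (II) may be odd, and the block in (III) may join opposite parities. For example, $e_{12}+qe_{21}$ is a solution for $(p_1,p_2)=(0,1)$. Thus the implication from a nonzero upper entry to evenness, proved in \cite[Lemma~7.1]{AM} for $q^4\ne1$, does not extend to $q^2=-1$.

\subsection{The case $q^2=1$}\label{sec:one}

Here $R(z)=(1-z)R$, and the two equations have the same description. The rational R-matrix, which arises when $q$ and $z$ tend to $1$ together, is not considered.

\begin{theorem}\label{thm:one}
For $q=1$, the solutions of \eqref{eq:CRE} over $\C$, and of \eqref{eq:TRE} over $\F$, are all even matrices. For $q=-1$, they are the even matrices in which no two edges share a vertex.
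\end{theorem}

\begin{proof}
Lemma~\ref{lem:hecke} holds for every $q$. Since $\omega=0$, we have $T(z)(\bv_a\ot\bv_b)=(1-z)t_{ab}\bv_b\ot\bv_a$ with $t_{ab}=(-1)^{p_ap_b}q^{\delta_{ab}}$. So $E_{abij}$ becomes $(t_{ab}t_{ai}-t_{ij}t_{bj})k_{bi}k'_{aj}=0$, without the prime in the constant case. It says that
$$
(-1)^{(p_a+p_j)(p_b+p_i)}\,q^{\delta_{ab}+\delta_{ai}+\delta_{jb}+\delta_{ji}}=1
\qquad\text{whenever }k_{aj}\ne0\text{ and }k_{bi}\ne0 .
$$
Taking $(a,j)=(b,i)$ shows that $K$ is even. The first factor is then always $1$. The exponent of $q$ is odd exactly when both entries are off-diagonal and their edges share exactly one vertex.
\end{proof}

\section{Invertible and singular solutions}

\begin{theorem}\label{thm:inv}
Let $q^2\ne1$. The principal block of a nonzero trigonometric solution on its active set is invertible over $\F$. Hence the invertible solutions are those in Theorem~\ref{thm:main} with all indices active, and each nonzero singular solution is an invertible solution on a proper subset of $I$, extended by zero.
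\end{theorem}

\begin{proof}
In (I) and (II) the block is a monomial matrix. In (IV) it is invertible at $u=0$, and so is \eqref{eq:B} when $AD\ne0$. Let $AD=0$ in \eqref{eq:B}, with both indices active. Then $\{a,b\}$ is an edge, and the determinant is $-k_{ab}k_{ba}\ne0$.
\end{proof}

The crossing matrices \eqref{eq:C} show that this theorem fails for the constant equation.

Put $I_\epsilon=\{i:p_i=\epsilon\}$. A \emph{cyclic run} of $I_\epsilon$ is a maximal subset of $I_\epsilon$ whose elements are consecutive modulo $d$.

\begin{corollary}\label{cor:exist}
Let $q^4\ne1$, and let $I_0$ and $I_1$ be nonempty. An invertible trigonometric solution exists if and only if at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for some $\epsilon$, all cyclic runs of $I_\epsilon$ have even length;
\item $d$ is even and $p_{i+d/2}=p_i$ for $1\le i\le d/2$;
\item one of $I_0,I_1$ has exactly one element.
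\end{enumerate}
The solutions in cases \textup{(i)} and \textup{(ii)} are even, and those in case \textup{(iii)} are not.
\end{corollary}

\begin{proof}
By \eqref{eq:qa}, these are the conditions under which families (I), (II) and (IV), respectively, have a member with all indices active. Family (III) has no such member.
\end{proof}

For $q^2=-1$, invertible constant solutions exist for every parity sequence. By Theorem~\ref{thm:const} they are of three kinds. The first consists of block-diagonal matrices whose blocks are nonzero scalars or nonzero multiples of $e_{a,a+1}+\ve_{a,a+1}q\,e_{a+1,a}$, with at most one block odd. The second consists of the clique matrices on $I$. The third, for $d=2$, consists of all invertible lower-triangular matrices.

\section{The symmetric grading $(1^m,0^N,1^m)$}

Let $m,N>0$ and $q^4\ne1$. If $m$ and $N$ are odd and $N>1$, this grading has no invertible constant solution \cite[Corollary~10.1]{AM}. With a spectral parameter the obstruction disappears.

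\begin{corollary}
For all $m,N>0$, the grading $(1^m,0^N,1^m)$ has an invertible even trigonometric solution.
\end{corollary}

\begin{proof}
The odd indices form a single cyclic run, of length $2m$. Apply Corollary~\ref{cor:exist}(i).
\end{proof}

For odd $m$ and $d=2m+N$, one such solution is
$$
K(u)=u^{-1}e_{d1}-qu\,e_{1d}+\sum_a(e_{a,a+1}-q\,e_{a+1,a})+\sum_{r=m+1}^{m+N}e_{rr},
$$
where $a$ runs over $2,4,\dots,m-1$ and $m+N+1,m+N+3,\dots,d-2$. Its leading coefficient at $u=0$ is the rank-one matrix $e_{d1}$.

\begin{thebibliography}{99}

\bibitem{AM} D. Algethami, A. Mudrov: {\em Graded twisted reflection matrices of $GL$-type}, arXiv:2610.02463 (2026).

\bibitem{AMS24} D. Algethami, A. Mudrov, V. Stukopin: {\em Solutions to graded reflection equation of $GL$-type}, Lett. Math. Phys., {\bf 114} (2024), 22.

\bibitem{AMSel} D. Algethami, A. Mudrov, V. Stukopin: {\em Electrical quantum groups}, arXiv:2611.02100 (2026).

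\bibitem{Arn} D. Arnaudon, J. Avan, N. Cramp\'e, A. Doikou, L. Frappat, E. Ragoucy: {\em General boundary conditions for the $\mathfrak{sl}(N)$ and $\mathfrak{sl}(M|N)$ open spin chains}, J. Stat. Mech. Theory Exp. (2004), P08005.

\bibitem{Ch} I. V. Cherednik: {\em Factorizing particles on a half-line and root systems}, Theoret. Math. Phys., {\bf 61} (1984), 977--983.

\bibitem{Gan} G. M. Gandenberger: {\em New non-diagonal solutions to the $a_n^{(1)}$ boundary Yang--Baxter equation}, arXiv:hep-th/9911178.

\bibitem{GZ} S. Ghoshal, A. Zamolodchikov: {\em Boundary S matrix and boundary state in two-dimensional integrable quantum field theory}, Int. J. Mod. Phys. A, {\bf 9} (1994), 3841--3885.

\bibitem{IO} A. P. Isaev, O. V. Ogievetsky: {\em Baxterized solutions of reflection equation and integrable chain models}, arXiv:math-ph/0510078.

\bibitem{KM} P. P. Kulish, A. I. Mudrov: {\em Baxterization of solutions to reflection equation with Hecke R-matrix}, arXiv:math/0508289.

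\bibitem{MRS} A. I. Molev, E. Ragoucy, P. Sorba: {\em Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys., {\bf 15} (2003), 789--822.

\bibitem{M1} A. Mudrov: {\em Characters of the $U_q(\mathfrak{gl}(n))$-reflection equation algebra}, Lett. Math. Phys., {\bf 60} (2002), 283--291.

\bibitem{NS} M. Noumi, T. Sugitani: {\em Quantum symmetric spaces and related $q$-orthogonal polynomials}, in Group Theoretical Methods in Physics, World Scientific, 1995, 28--40.

\bibitem{RV} V. Regelskis, B. Vlaar: {\em Solutions of the $U_q(\widehat{\mathfrak{sl}}_N)$ reflection equations}, arXiv:1803.06491 (2018).

\bibitem{Sk} E. K. Sklyanin: {\em Boundary conditions for integrable quantum systems}, J. Phys. A, {\bf 21} (1988), 2375--2389.

\bibitem{Zhang} R. B. Zhang: {\em Universal $L$ operator and invariants of the quantum supergroup $U_q(\mathrm{gl}(m/n))$}, J. Math. Phys., {\bf 33} (1992), 1970--1979.

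\end{thebibliography}
\end{document}
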